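# The Fernández–Procacci bound for chromatic zeros by a single induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández and Procacci bounded the complex zeros of the chromatic polynomial in terms of the numbers of independent sets in vertex neighbourhoods. We prove their theorem in its full graph-dependent form, with a strictly smaller radius, from one inclusion–exclusion identity and one short induction. The proof uses no cluster expansion, polymers, forests or tree counting. As supplements, we obtain the radius $(2+\sqrt2)\Delta$ for claw-free graphs and $4\Delta$ for all graphs of maximum degree $\Delta$.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph with maximum degree $\Delta\ge1$ and chromatic polynomial $P_G$. Write $N(v)$ for the neighbourhood of $v$, and abbreviate $S\setminus\{v\}$ to $S-v$ and $S\cup\{u\}$ to $S+u$. For $A\subseteq V$, let $i_k(A)$ be the number of independent $k$-element subsets of $A$. Put

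$$
t_k=\max_{v\in V}\ i_k(N(v)),\qquad \tilde t_k=\max_{v\in V,\ w\in N(v)}\ i_k(N(v)-w),
$$

$$
Z(x)=\sum_{k\ge0}t_kx^k,\qquad \tilde Z(x)=\sum_{k\ge0}\tilde t_kx^k .
$$

Both polynomials have constant term $1$.

**Theorem A** (Fernández and Procacci [5, Theorem 1]). *$P_G(q)\neq0$ for every complex $q$ with*

$$
|q|\ \ge\ C^*_G:=\min_{0<x<Z^{-1}(2)}\ \frac{\tilde Z(x)}{x\,(2-Z(x))}.
$$

### Previous results and proofs

Sokal [13] proved that all chromatic zeros have modulus at most $7.97\Delta$, and Borgs [3] shortened his proof. Theorem A gives $6.91\Delta$. Its original proof combines a polymer representation, a convergence criterion for the cluster expansion, Penrose's tree identity and an analysis of tree generating functions. The constant $6.91$ was also obtained by Jackson, Procacci and Sokal [7].

The simplest proof of the $6.91\Delta$ bound that I know is the one outlined by Jenssen, Patel and Regts in a remark in [8, §3]; see also Patel and Regts [10, §4.3.3]. It has three parts:

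1. an expansion of $P_G$ over forests, by Whitney's broken circuit theorem;
2. an induction on the ratios $P_G/P_{G-v}$, with a telescoping product over the vertices of each tree;
3. a second induction, which bounds the generating function of rooted subtrees.

That argument uses only the maximum degree. To reach Theorem A in this way, one also needs an expansion over trees in which siblings are non-adjacent, as in [1, 5, 6].

Longer arguments give smaller constants. The bound $5.94\Delta$ is proved in [8]. The best uniform constants I know are due to Bencs and Regts [1]: $4.25\Delta$ for all graphs, with better values for fixed small $\Delta$, and $3.81\Delta$ for claw-free graphs. Fialho and Procacci [6] refine the latter for subclasses of claw-free graphs. All these proofs use forest expansions and tree generating functions.

### What is new

The main contribution is the proof in Section 2 of the following strengthening of Theorem A.

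**Theorem 1.** *Let $x>0$. Then $P_G(q)\ne0$ for every complex $q$ with*

$$
|q|\ \ge\ \frac{Z(x)+\tilde Z(x)-1}{x}.
$$

**Theorem 1 implies Theorem A.** If $0<x<Z^{-1}(2)$, then $b=Z(x)-1$ lies in $(0,1)$. Since $\tilde Z(x)\ge1$,

$$
Z(x)+\tilde Z(x)-1\ \le\ (1+b)\tilde Z(x)\ <\ \frac{\tilde Z(x)}{1-b}\ =\ \frac{\tilde Z(x)}{2-Z(x)}. \qquad\square
$$

The proof of Theorem 1 needs no forest expansion, telescoping product or tree estimate. Its only outside input is the existence of the chromatic polynomial. The idea is to include in the induction hypothesis a bound for the colourings in which a prescribed set is monochromatic. The induction then closes after the removal of a single vertex.

Sections 3 and 4 are not needed for this proof. Section 3 gives explicit bounds and checks the two other formulas for $C_G^*$ listed in [5]. Section 4 refines the induction to obtain the radius $4\Delta$.

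### Sources of ideas

Proving non-vanishing by an induction that removes one vertex at a time goes back to Shearer [12] and Dobrushin [4]; see also [2, 8]. Identity (1) below is an iterated form of deletion–contraction, and I claim no novelty for it. Pairing such an identity with a bound that is geometric in the size of a set follows the pattern of the Kirkwood–Salsburg equations [11, Chapter 4]. An induction over contracted vertex sets, combined with a block expansion and tree estimates, appears in the preprint [9]. The gain from treating the lowest-order terms exactly is exploited, for forest expansions, in [1, 6, 8].

## 2. Proof of Theorem 1

**The identity.** For $W\subseteq V$, write $P_W=P_{G[W]}(q)$, with $P_\emptyset=1$. For $S\subseteq W$ and a positive integer $q$, let $M_W(S)$ count the pairs $(\varphi,c)$ in which $c$ is one of $q$ colours and $\varphi$ is a proper $q$-colouring of $G[W]$ giving colour $c$ to every vertex of $S$. Then

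$$
M_W(\emptyset)=qP_W,\qquad M_W(\{v\})=P_W,\qquad M_W(S)=0\ \text{ if $S$ is not independent}.
$$

If $S$ is nonempty and independent, $M_W(S)$ counts the proper colourings of the graph obtained from $G[W]$ by merging $S$ into one vertex. So $M_W(S)$ is always a polynomial in $q$.

Let $v\in S$. Deleting $v$ gives a bijection from the pairs counted by $M_W(S)$ to those pairs counted by $M_{W-v}(S-v)$ in which no neighbour of $v$ has colour $c$. By inclusion–exclusion,

$$
M_W(S)=\sum_{U\subseteq N(v)\cap W}(-1)^{|U|}\,M_{W-v}\big((S-v)\cup U\big). \tag{1}
$$

Both sides are polynomials, so (1) holds for all complex $q$.

**The induction.** Fix $x$ and $q$ as in Theorem 1. Let $\partial W$ be the set of vertices of $W$ that have a neighbour in $V\setminus W$. We prove by induction on $|W|$ that

$$
P_W\ne0\qquad\text{and}\qquad |M_W(S)|\le x^{|S|-1}|P_W|\quad\text{for all nonempty }S\subseteq\partial W. \tag{2}
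$$

The case $W=V$ gives the theorem, and the case $W=\emptyset$ is trivial.

Let $W\neq\emptyset$, and let $v$ be any vertex of $W$. Both $N(v)\cap W$ and $(\partial W)-v$ are contained in $\partial(W-v)$. The induction hypothesis for $W-v$ therefore applies to every nonempty subset of their union.

First take $S=\{v\}$ in (1). The left side is $P_W$, the term $U=\emptyset$ is $qP_{W-v}$, and only independent sets $U$ contribute. Hence

$$
|P_W|\ \ge\ \Big(|q|-\sum_{k\ge1}t_kx^{k-1}\Big)|P_{W-v}|\ \ge\ \frac{\tilde Z(x)}{x}\,|P_{W-v}|\ >\ 0. \tag{3}
$$

Now let $S\subseteq\partial W$ be nonempty. The inequality in (2) is trivial if $|S|=1$ or $S$ is not independent. Otherwise choose $v\in S$ and apply (1). The set $S-v$ is nonempty, and it is disjoint from every $U$ because $S$ is independent. Since $v$ has a neighbour outside $W$, there are at most $\tilde t_k$ independent sets $U$ of size $k$. By the induction hypothesis and then (3),

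$$
|M_W(S)|\ \le\ \sum_{k\ge0}\tilde t_k\,x^{|S|+k-2}\,|P_{W-v}|\ =\ x^{|S|-1}\,\frac{\tilde Z(x)}{x}\,|P_{W-v}|\ \le\ x^{|S|-1}|P_W| .
$$

This proves (2), and with it Theorem 1 and Theorem A. $\blacksquare$

## 3. Explicit bounds and equivalent formulas

### 3.1 Bounds in terms of the degree

For every graph and every $x>0$, we have $Z(x)\le(1+x)^\Delta$ and $\tilde Z(x)\le(1+x)^{\Delta-1}$. Therefore

$$
C_G^*\ \le\ \min_{0<x<2^{1/\Delta}-1}\frac{(1+x)^{\Delta-1}}{x\,[2-(1+x)^\Delta]}\ \le\ \Delta\min_{1<y<2}\frac{y}{(2-y)\ln y},
$$

where the second inequality comes from taking $x=(\ln y)/\Delta$. These are the radii in the two corollaries of [5]. Theorem 1 gives smaller ones.

**Corollary 2.** *Every zero $q$ of $P_G$ satisfies $|q|<4.32\Delta$. If $G$ is claw-free, then $|q|<(2+\sqrt2)\Delta$.*

*Proof.* Both $Z(x)$ and $\tilde Z(x)$ are at most $e^{\Delta x}$. At $x=3/(4\Delta)$, the radius in Theorem 1 is thus at most $\frac43(2e^{3/4}-1)\Delta<4.32\Delta$.

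If $G$ is claw-free, no neighbourhood contains an independent triple. As observed in [1], Mantel's theorem (a triangle-free graph on $n$ vertices has at most $n^2/4$ edges), applied to the complement of a neighbourhood, gives $t_2\le\Delta^2/4$. So $\tilde Z(x)\le Z(x)\le1+\Delta x+\Delta^2x^2/4$. The radius in Theorem 1 is then at most $1/x+2\Delta+\Delta^2x/2$. Take $x=\sqrt2/\Delta$. $\square$

### 3.2 The other two formulas for $C_G^*$

In [5] the constant is also written as

$$
\min_{a>0}\ e^a\,\frac{\tilde Z\big(Z^{-1}(2-e^{-a})\big)}{Z^{-1}(2-e^{-a})}
\qquad\text{and}\qquad
\min_{a\ge0}\ \inf\Big\{\kappa>0:\ \sum_{n\ge1}\bar t_n\Big(\frac{e^a}{\kappa}\Big)^{n-1}\le2-e^{-a}\Big\}.
$$

The first equals $C_G^*$ by the substitution $Z(x)=2-e^{-a}$.

In the second, $\bar t_n$ counts rooted trees on $n$ vertices in which the root has $t_k$ choices for a set of $k$ children and every other vertex has $\tilde t_k$ such choices. In other words,

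$$
\sum_{n\ge1}\bar t_ny^{n-1}=Z(A(y)),\qquad\text{where}\quad A(y)=y\tilde Z(A(y)).
$$

The series $A$ is the coefficientwise increasing limit of the polynomials $A_0=0$, $A_{j+1}=y\tilde Z(A_j)$. With $y=e^a/\kappa$, the condition on $(a,\kappa)$ reads $Z(A(y))\le2-e^{-a}$.

If this condition holds, then $x=A(y)$ lies in $(0,Z^{-1}(2))$, and

$$
\kappa=\frac{e^a\tilde Z(x)}{x}\ \ge\ \frac{\tilde Z(x)}{x(2-Z(x))}\ \ge\ C_G^*.
$$

Conversely, let $x$ attain the minimum defining $C_G^*$, and set $e^{-a}=2-Z(x)$ and $\kappa=C_G^*$. Then $y=x/\tilde Z(x)$, so $A_j(y)\le x$ for all $j$ by induction. Hence $A(y)\le x$ and the condition holds. The second formula therefore also equals $C_G^*$.

## 4. Supplement: the radius $4\Delta$

Identity (1) gives a better uniform constant if we bound differences of the normalised quantities $M_W(S)$.

**Theorem 3.** *$P_G(q)\ne0$ for every complex $q$ with $|q|\ge4\Delta$.*

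*Proof.* Fix such a $q$. When $P_W\ne0$, define for $S\subseteq W$ and $u\in W\setminus S$

$$
f_W(S)=q^{|S|-1}\,\frac{M_W(S)}{P_W},\qquad d_W(S,u)=f_W(S+u)-f_W(S).
$$

Thus $f_W(S)=1$ for $|S|\le1$, and $d_W(\emptyset,u)=0$. We prove by induction on $|W|$ that

$$
P_W\neq0\qquad\text{and}\qquad |d_W(S,u)|\le\frac{4^{|S|}}8\quad\text{whenever $S+u$ is independent.} \tag{4}
$$

For a given $W$, statement (4) has two consequences.

* **(a)** If $|S|=k\ge1$, then $|f_W(S)|\le1+\sum_{i=1}^{k-1}4^i/8=\frac56+\frac{4^k}{24}$. For independent $S$, add its vertices one at a time. For other $S$, we have $f_W(S)=0$.
* **(b)** Whether or not $S+u$ is independent, $|d_W(S,u)|$ is at most $1$ if $|S|=1$, and at most $4^{|S|}/8$ if $|S|\ge2$. Indeed, if $S+u$ is not independent, then $|d_W(S,u)|=|f_W(S)|$. Now use (a), noting that $\frac56+\frac{4^k}{24}\le\frac{4^k}8$ for $k\ge2$.

The case $W=\emptyset$ of (4) is trivial. Let $W\ne\emptyset$, let $v$ be any vertex of $W$, and let $U$ range over the subsets of $N(v)\cap W$. For each $j\geq 0$,

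$$
\sum_{|U|=j}|q|^{-j}\ \le\ \binom\Delta j(4\Delta)^{-j}\ \le\ \frac{4^{-j}}{j!}.
$$

Identity (1) with $S=\{v\}$ gives

$$
\rho_v:=\frac{P_W}{qP_{W-v}}=\sum_U(-q)^{-|U|}f_{W-v}(U).
$$

By (a) for $W-v$,

$$
|\rho_v|\ \ge\ 1-\frac56\,(e^{1/4}-1)-\frac{e-1}{24}\ >\ 0.69\ >\ \frac e4. \tag{5}
$$

In particular, $P_W\neq0$.

Now let $S+u$ be independent with $k=|S|\ge1$, and choose $v\in S$. Every $U$ is disjoint from $S+u$. Applying (1) to $S+u$ and to $S$, normalising and subtracting, we get

$$
\rho_v\,d_W(S,u)=\sum_U(-q)^{-|U|}\,d_{W-v}\big((S-v)\cup U,\,u\big).
$$

If $k\ge2$, bound the term $U=\emptyset$ by (4) and the other terms by (b), both for $W-v$. The sum has modulus at most

$$
\sum_{j\ge0}\frac{4^{-j}}{j!}\cdot\frac{4^{k-1+j}}8=\frac e4\cdot\frac{4^k}8 .
$$

If $k=1$, the term $U=\emptyset$ vanishes. By (b), the sum has modulus at most

$$
\frac14+\sum_{j\ge2}\frac{1}{8\,j!}=\frac e8=\frac e4\cdot\frac{4^k}8 .
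$$

In both cases, dividing by $|\rho_v|$ and using (5) proves (4). Taking $W=V$ finishes the proof. $\blacksquare$
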